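\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}

\title[The weight hierarchy of Garcia-Stichtenoth codes]{The asymptotic weight hierarchy of codes coming from the Garcia-Stichtenoth towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\Fq}{\mathbb F_{q^2}}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\LL}{\mathrm L}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ht}{\operatorname{H}}
\newcommand{\M}{\operatorname{M}}

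\begin{document}

\begin{abstract}
We show that on a curve of genus $g$ in either of the two Garcia-Stichtenoth towers, every divisor of degree less than $g$ has a Riemann-Roch space of dimension $O(g/\log g)$. As a consequence, for every Algebraic Geometry code on these curves and every $r$ above a threshold of that order, the $r^{th}$ generalized Hamming weight is within $O(g/\log g)$ of the Singleton bound. This determines the asymptotic weight hierarchy of these codes, and proves for these towers a statement of Tsfasman and Vl\u adu\c t that had remained undecided. We also show that the Feng-Rao numbers cannot yield this result.
\end{abstract}

\maketitle

\section*{Introduction}

The two towers of Garcia and Stichtenoth \cite{GS1,GS2} provide the standard explicit algebraic geometry codes (AG codes) attaining the Tsfasman-Vl\u adu\c t-Zink bound. Their minimum distance is well estimated by the Goppa bound. Much less is known about their higher weights, which govern their behavior on the wire-tap channel \cite{Wei} and in ramp secret sharing \cite{ramp}.

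Let us recall how this question leads to numerical semigroups and to special divisors. Let $q$ be a power of a prime $p$, and let $F$ be a function field of genus $g$ over $\Fq$. For a divisor $D$ write $\LL(D)$ for its Riemann-Roch space and $\ell(D)=\dim\LL(D)$. Given distinct rational places $P_1,\ldots,P_n$ and a divisor $G$ whose support avoids them, the associated \emph{AG code} $C$ is the image of $\LL(G)$ under $f\mapsto(f(P_1),\ldots,f(P_n))$. The dual of an AG code is again an AG code \cite{St}. The $r^{th}$ \emph{generalized Hamming weight} $\mathrm d_r(C)$ is the least size of the support of an $r$-dimensional subcode. If $C$ has dimension $k$, then the Goppa and Singleton bounds read
\[
n-k+r-g\le \mathrm d_r(C)\le n-k+r,
\]
and equality holds on the right for $r>g$.

For $r\le g$ the main tool has been the order bound \cite{HP}. Let $\Gamma$ be the Weierstrass semigroup at a rational place $Q$, with conductor $c$, and let $C_a$ be the dual of the code defined by $G=aQ$. For $c\le a<n$ one has
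\begin{equation}\label{FR}
\mathrm d_r(C_a)\ge a+2-2g+\mathrm E(\Gamma,r)=n-k+1-g+\mathrm E(\Gamma,r),
\end{equation}
where $\mathrm E(\Gamma,r)$ is the $r^{th}$ \emph{Feng-Rao number} of $\Gamma$ \cite{FM}. These numbers were computed for two generated semigroups in \cite{DFGL}. For $r=2$ they were computed in \cite{telescopic} for telescopic semigroups, and in \cite{inductive} for inductive semigroups, a class that includes those of the second Garcia-Stichtenoth tower. Further estimates for that tower appear in \cite{BLV,refined}. Another bound \cite{Mun,YKS} uses the \emph{gonality sequence} $\gamma_r=\min\{\deg D\mid \ell(D)\ge r\}$ in place of the Feng-Rao numbers, but this sequence is known for few curves.

Now let $F$ run through a tower with $n/g\to q-1$, and suppose that $k/n\to R$ and $r/n\to\rho$. The Singleton bound is attained asymptotically when
\begin{equation}\label{TV}
\mathrm d_r(C)/n\longrightarrow 1-R+\rho.
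\end{equation}
Tsfasman and Vl\u adu\c t \cite[Theorem 5.9]{TV} stated \eqref{TV} with no lower restriction on $\rho$. Geil, Martin, Mart\'inez-Pe\~nas, Matsumoto and Ruano \cite[Section 5]{ramp} observed that the argument only covers $\rho>1/(q-1)$, and recorded the other cases as undecided. They lowered the threshold to $\rho\ge\bigl(\frac{q^2}{q-1}-R\bigr)/(q^2-1)$, for $R\ge 1/(q-1)$. For small $\rho$ their lower bounds stay away from \eqref{TV}.

In this paper we prove \eqref{TV} for every $\rho>0$, for both Garcia-Stichtenoth towers and every $q$. The result applies to all AG codes on these curves, and not only to one-point codes. It comes from a statement about the curves themselves. Put
\[
\M(F)=\max\{\ell(D)\mid D\text{ a divisor of }F\Fb,\ \deg D\le g-1\}.
\]
Clifford's theorem gives $\M(F)\le (g+1)/2$. We show (Corollary \ref{cor-M}) that in both towers
\[
\M(F)\le \kappa\,\frac{g}{\log g},
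\]
with $\kappa$ depending only on $q$. Thus $\ell(D)=\max\{0,\deg D+1-g\}+o(g)$ uniformly in $D$, as happens on a general curve. It follows (Theorem \ref{thm-weights}) that every AG code on $F$ satisfies
\[
n-k+r-\M(F)\le \mathrm d_r(C)\le n-k+r\qquad\text{for }\M(F)<r\le k.
\]

The heart of the proof is the inequality $q\,\ell(D)\le \ell(qD-S)+o(g)$, for $\deg D=O(g)$, where $S$ is the sum of the completely split places. Since $\deg S$ is close to $(q-1)g$, the map $D\mapsto qD-S$ nearly preserves the degree $g$, and this forces $\M(F)=o(g)$. The inequality is obtained from an auxiliary polynomial, a zero estimate and an extrapolation, following the usual pattern of transcendence proofs. The construction is guided by Elkies' identification of the towers with Drinfeld modular curves \cite{Elk}, and by the relation between opers and Frobenius direct images of line bundles (see \cite{JP}). Neither theory is needed in the proofs.

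The paper is organized as follows. Section 1 collects properties of the towers, of certain continued fractions, and of heights. Section 2 contains the bound on $\M(F)$. In Section 3 we obtain the gonality sequence asymptotically and compare it with the Feng-Rao numbers. Section 4 applies these results to AG codes.

\section{Continued fractions and heights}

The first tower is $F_\nu=\Fq(y_1,\ldots,y_\nu)$, where
\begin{equation}\label{tower}
(y_iy_{i+1})^q+y_iy_{i+1}=y_i^{q+1}.
\end{equation}
By \cite{GS1}, $\Fq$ is the full constant field of $F_\nu$, each step has degree $q$, and the genus is at most $q^\nu+q^{\nu-1}$ and is asymptotic to this number. The second tower is $T_\nu=\Fq(w_1,\ldots,w_\nu)$, where
\[
w_{i+1}^q+w_{i+1}=\frac{w_i^q}{w_i^{q-1}+1}.
\]
By \cite{GS2} its steps have degree $q$, and $T_\nu$ has genus $(q^{\lfloor\nu/2\rfloor}-1)(q^{\lceil\nu/2\rceil}-1)$. Setting $w_i=y_iy_{i+1}$ embeds $T_\nu$ in $F_{\nu+1}$. We have $F_{\nu+1}=T_\nu(y_1)$ and $y_1^{q+1}=w_1^q+w_1$, so the index is at most $q+1$.

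In Sections 1 and 2 we fix $\nu\ge2$ and write $F=F_\nu\Fb$. Places, divisors and Riemann-Roch spaces are those of $F$, and $D_P$ is the coefficient of the place $P$ in $D$. Set
\[
b_i=y_i^{q-1},\qquad x_i=b_i^{-1}-b_i^q,\qquad s=\lfloor\nu/2\rfloor,\qquad x=x_{s+1},\qquad N=(q^2-1)q^{\nu-1}.
\]
Let $S$ be the set of places where $y_1$ takes a value in $\Fq^*$. We also write $S$ for the sum of these places. Let $B$ be the pole divisor of $x$.

\begin{lem}\label{lem-tower}
We have the following.
\begin{enumerate}[(a)]
\item $b_{i+1}+b_i^{-1}=y_i/y_{i+1}$ and $x_{i+1}=b_i^{-q}-b_i$.
\item The map $P\mapsto(y_1(P),\ldots,y_\nu(P))$ is a bijection from $S$ onto the sequences in $\Fq^*$ that satisfy \eqref{tower}. Each element of $\Fq^*$ has exactly $q$ possible successors and $q$ possible predecessors in such a sequence.
\item The zero divisor of $x$ is $S$, and $\deg S=\deg B=N$. In particular $x$ is not a $p^{th}$ power in $F$.
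\end{enumerate}
\end{lem}

\begin{proof}
Dividing \eqref{tower} by $y_i^q$ gives $y_{i+1}^q+y_{i+1}/b_i=y_i$, which is the first identity in (a). Raising that identity to the power $q-1$ gives
\[
b_{i+1}(b_{i+1}^q+b_i^{-q})=b_i(b_{i+1}+b_i^{-1}),
\]
which is the second.

For $\alpha,\beta\in\Fq^*$, the pair $(\alpha,\beta)$ satisfies \eqref{tower} if and only if $\beta^q/\alpha$ has trace $1$ over $\mathbb F_q$. This gives the numbers of successors and predecessors. The bijection follows from Kummer's theorem applied to $Y^q+Y/b_i-y_i$ at each step. Hence $\#S=N$.

The polynomial $y_i^{q-1}y_{i+1}^q+y_{i+1}-y_i^q$ is irreducible and has degree $q$ in each variable. So all the functions $y_i$ have the same degree $q^{\nu-1}$, and $x=(1-y_{s+1}^{q^2-1})/y_{s+1}^{q-1}$ has degree $N$. By (b) it vanishes at the $N$ places of $S$, and (c) follows.
\end{proof}

Let $z$ be a variable and $t=z-1$. On polynomials and power series in $z$ or $t$, let $\sigma$ be the map that raises coefficients to the power $q$ and fixes the variables. Define elements of $F[[t]]$ by
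\begin{align*}
u^+_\nu&=b_\nu,& u^+_i&=b_i+\frac{t}{u^+_{i+1}+b_i^{-1}},\\
u^-_2&=-b_1^{-1},& u^-_{i+1}&=-b_i^{-1}+\frac{t}{u^-_i-b_i}.
\end{align*}
By Lemma \ref{lem-tower}(a) the denominators have constant terms $y_i/y_{i+1}$ and $-y_{i-1}/y_i$. Hence these series are well defined, and they can be evaluated at each $P\in S$, giving elements of $\Fq[[t]]$. Put $u_\pm=u^\pm_{s+1}$. The constant terms of $u_+$, $u_-$ and $u_+-u_-$ are $b_{s+1}$, $-b_s^{-1}$ and $y_s/y_{s+1}$. So these three series are units, and they remain units at each $P\in S$.

\begin{lem}\label{lem-riccati}
We have $\sigma(u_\pm)\equiv z/u_\pm-x \pmod{t^s}$.
\end{lem}

\begin{proof}
Let $\Phi_i(u)=u\,\sigma(u)+x_iu-z$. Write $v=u-b_i$ and $v'=u'+b_i^{-1}$. Using $x_i=b_i^{-1}-b_i^q$ and $x_{i+1}=b_i^{-q}-b_i$, we get
\begin{align*}
\Phi_i(u)&=v\,\sigma(v)+b_i\,\sigma(v)+b_i^{-1}v-t,\\
\Phi_{i+1}(u')&=v'\sigma(v')-b_iv'-b_i^{-1}\sigma(v')-t.
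\end{align*}
In particular $\Phi_\nu(u_\nu^+)=\Phi_2(u_2^-)=-t$. If $vv'=t$, then
\[
v'\sigma(v')\,\Phi_i(u)=-t\,\Phi_{i+1}(u')\qquad\text{and}\qquad v\,\sigma(v)\,\Phi_{i+1}(u')=-t\,\Phi_i(u).
\]
By induction $t^{\nu-i+1}$ divides $\Phi_i(u_i^+)$, and $t^{i-1}$ divides $\Phi_i(u_i^-)$. Now take $i=s+1$.
\end{proof}

\begin{lem}\label{lem-random}
Choose $P\in S$ uniformly at random among the places with prescribed values of $y_s$ and $y_{s+1}$. Then $u_+(P)$ and $u_-(P)$ are independent. For $1\le\mu\le s$, each of them lies in any given class modulo $t^\mu$ with probability at most $q^{1-\mu}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-tower}(b), $P$ is obtained by choosing successors of $y_{s+1}(P)$ and predecessors of $y_s(P)$, each uniformly among $q$ possibilities. The series $u_+(P)$ depends only on the former choices and $u_-(P)$ only on the latter.

The class of $u_i^+(P)$ modulo $t^\mu$ determines $b_i(P)$, and then the class of $u_{i+1}^+(P)$ modulo $t^{\mu-1}$. So $u_+(P)$ modulo $t^\mu$ determines the values of $b_{s+1},\ldots,b_{s+\mu}$. By Lemma \ref{lem-tower}(a) it determines those of $y_{s+2},\ldots,y_{s+\mu}$. In the same way $u_-(P)$ modulo $t^\mu$ determines the values of $y_{s-1},\ldots,y_{s-\mu+1}$.
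\end{proof}

\begin{defn}
Let $W\subseteq F^s$ be a subspace, and let $\Delta_1,\Delta_2,\ldots$ be the maximal minors of a matrix whose rows are a basis of $W$. The \emph{height} of $W$ is
\[
\Ht(W)=-\sum\nolimits_P\min\nolimits_i\ord_P\Delta_i,\qquad \Ht(0)=0.
\]
\end{defn}

The height is nonnegative and does not depend on the basis. If $\sigma W$ denotes the $F$-span of the coordinatewise $q^{th}$ powers of the elements of $W$, then $\Ht(\sigma W)=q\Ht(W)$. Expanding minors along a row gives $\Ht(W+Fw)\le \Ht(W)+\Ht(Fw)$. If $w\in\LL(D)^s$ with $D\ge0$, then $\Ht(Fw)\le\deg D$. The next result is a form of Siegel's lemma for function fields; compare \cite{Th}.

\begin{lem}\label{lem-siegel}
For a subspace $W\subseteq F^s$ of dimension $e$ and any divisor $D$ we have
\[
e\,\ell(D)-\Ht(W)\le\dim_{\Fb}\bigl(W\cap\LL(D)^s\bigr)\le e\,\ell(D).
\]
\end{lem}

\begin{proof}
Choose $e$ coordinates whose minor $\Delta$ is nonzero. The projection $\pi:W\to F^e$ onto them is an isomorphism, and this gives the upper bound.

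Let $\mathcal O_P$ be the valuation ring of $P$. The lattice $\Lambda_P=\pi(W\cap\mathcal O_P^s)$ has colength $\ord_P\Delta-\min_i\ord_P\Delta_i$ in $\mathcal O_P^e$, as one sees using a basis of $W\cap\mathcal O_P^s$. These colengths add up to $\Ht(W)$. An element $f\in\LL(D)^e$ comes from $W\cap\LL(D)^s$ if and only if $\varpi_P^{D_P}f\in\Lambda_P$ for all $P$, where $\varpi_P$ is a local parameter. This amounts to at most $\Ht(W)$ linear conditions.
\end{proof}

\section{Special divisors in the Garcia-Stichtenoth towers}

Put $h=p(q-1)/2$, which is an integer. Let $\cN$ be the set of polynomials $\xi\in F[z,z^{-1}][X,Y]$ of degree at most $h$ in each of $X$ and $Y$, such that $\xi(X,X)$ is a polynomial in $X^p$. These conditions are linear and defined over $\mathbb F_p$. Hence $\cN$ has a basis $\xi_1,\ldots,\xi_d\in\mathbb F_p[X,Y]$ over $F[z,z^{-1}]$, with $d\le(h+1)^2$. By the \emph{coordinates} of $\xi\in\cN$ we mean its coefficients in the $F$-basis $z^l\xi_a$.

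Let $\cN_i$ be the $F$-span of the $z^l\xi_a$ with $|l|\le i$, and let $\cN^0=\{\xi\in\cN\mid\xi(X,X)=0\}$. The polynomials $\xi_a(X,X)$ span the same space as $1,X^p,\ldots,X^{p(q-1)}$. Thus
\begin{equation}\label{dims}
\dim_F\cN_i=(2i+1)d,\qquad\dim_F(\cN_i\cap\cN^0)=(2i+1)(d-q).
\end{equation}

Define an $F[z,z^{-1}]$-linear automorphism $A$ of $\cN$, and its inverse, by
\begin{align*}
A\xi&=\Bigl(-\frac{XY}z\Bigr)^h\,\xi\Bigl(\frac zX-x,\frac zY-x\Bigr),\\
A^{-1}\xi&=\Bigl(-\frac{(X+x)(Y+x)}z\Bigr)^h\,\xi\Bigl(\frac z{X+x},\frac z{Y+x}\Bigr).
\end{align*}
Both maps preserve the condition on $\xi(X,X)$ because $p$ divides $2h$, and both send $\cN_i$ into $\cN_{i+h}$. The matrix of $A$ in the basis $\xi_a$ has entries in $\mathbb F_p[x,z,z^{-1}]$, of degree at most $2h$ in $x$. Put $\tau=A\circ\sigma$.

We identify $F[t]/(t^s)$ with $F^s$ through the basis $1,t,\ldots,t^{s-1}$. Since $z$ is a unit in this ring, we may define
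\[
\ev:\cN\to F[t]/(t^s),\qquad\ev(\xi)=\frac{\xi(u_+,u_-)}{(u_+-u_-)^h}.
\]

\begin{lem}\label{lem-ev}
We have the following.
\begin{enumerate}[(a)]
\item $\ev(\tau\xi)=\sigma(\ev\xi)$ for all $\xi\in\cN$.
\item $\ev(z^l\xi_a)\in\LL(pB)^s$ for all $l$ and $a$.
\item $\Ht(\ev\cN_i)\le4hdpN$ for all $i\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem-riccati}, modulo $t^s$ we have $\sigma(u_\pm)=z/u_\pm-x$, and so
\[
\sigma(u_+-u_-)=-z(u_+-u_-)/(u_+u_-).
\]
Substituting these expressions in $\sigma(\ev\xi)$ gives (a).

Fix a place $P$. Let $e\ge0$ be the largest pole order at $P$ of an entry of one of the vectors $\ev(z^l\xi_a)$. It is finite, since multiplication by $z^{\pm1}$ acts on $F^s$ by a matrix over $\mathbb F_p$. By (a) we have $\sigma(\ev(z^l\xi_a))=\ev(z^lA\xi_a)$. Hence $qe\le2hB_P+e$, that is, $e\le pB_P$. This proves (b).

Write $W_i=\ev\cN_i$. If $i<h$, then $W_i$ is spanned by at most $2hd$ vectors, each of height at most $pN$ by (b). So (c) holds in this case.

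For any $i\ge0$, the space $A\cN_{i+h}$ contains $\cN_i$ with codimension $2hd$. Therefore it is spanned by $\cN_i$ and $2hd$ of the elements $A(z^l\xi_a)$. Now apply $\ev$ and use (a). We find that $\sigma W_{i+h}$ is spanned by $W_i$ and $2hd$ vectors of the form $\sigma(\ev(z^l\xi_a))$, each of height at most $qpN$. Thus
\[
q\Ht(W_{i+h})\le\Ht(W_i)+2hd\cdot qpN,
\]
and (c) follows by induction, since $q\ge2$.
\end{proof}

The important point in (c) is that the bound does not depend on $i$. Next we show that $\ev$ is injective on $\cN_i$ for $i$ up to a constant multiple of $\nu$. Let $j$ be an integer, and put
\[
J=(h+1)j,\qquad m=\dim_F\cN_J=(2J+1)d,\qquad\mu=2m+j+1.
\]
Until the end of Proposition \ref{prop-main} we assume that
\begin{equation}\label{cond}
j\ge pq\qquad\text{and}\qquad s\ge2J+2h\mu.
\end{equation}
The matrix of $\ev$ on $\cN_J$, in the bases above, has entries that are regular on $S$. Call $P\in S$ \emph{good} if this matrix has rank $m$ at $P$, and \emph{bad} otherwise.

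\begin{lem}\label{lem-zero}
There are at most $2hq^{-j}N$ bad places. In particular $\ev$ is injective on $\cN_J$.
\end{lem}

\begin{proof}
We begin with a remark on polynomials in one variable. Let $f\in\Fq[[t]][X]$ have degree at most $h$ and some coefficient of $t$-adic order at most $e$. Then the series $u\in\Fq[[t]]$ with $\ord f(u)\ge e+h\mu$ lie in at most $h$ classes modulo $t^\mu$.

Indeed, over an algebraic closure of $\Fq((t))$ write $f=\gamma\prod(\alpha_iX-\beta_i)$ with $\min\{\ord\alpha_i,\ord\beta_i\}=0$. By Gauss's lemma $\ord\gamma\le e$. So for each such $u$ some factor satisfies $\ord(\alpha_iu-\beta_i)\ge\mu$. This forces $\ord\alpha_i=0$, and then $i$ determines $u$ modulo $t^\mu$.

If $P$ is bad, there is a nonzero $\xi\in\cN_J$ with coordinates in $\Fq$ such that
\begin{equation}\label{vanish}
\xi(u_+(P),u_-(P))\equiv0\pmod{t^s}.
\end{equation}
There are fewer than $q^{2m}$ such polynomials. Fix one of them, and choose $P$ as in Lemma \ref{lem-random}. The coefficient of some monomial in $X,Y$ in $\xi$ is a nonzero Laurent polynomial in $z$ with exponents in $[-J,J]$. Its $t$-adic order is therefore at most $2J$.

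By the remark and Lemma \ref{lem-random}, except with probability at most $hq^{1-\mu}$, the polynomial $\xi(u_+(P),Y)$ has a coefficient of order less than $2J+h\mu$. Given this, except with probability at most $hq^{1-\mu}$, the series $\xi(u_+(P),u_-(P))$ has order less than $2J+2h\mu\le s$. Hence \eqref{vanish} holds for at most $2hq^{1-\mu}N$ places of $S$.

Summing over $\xi$ gives at most $2hq^{2m+1-\mu}N=2hq^{-j}N$ bad places. This number is less than $N$, so a good place exists and $\ev$ is injective on $\cN_J$.
\end{proof}

So far we have used solutions of $\sigma(u)=z/u-x$ near $z=1$. We now use a solution near $z=0$. Let $F'$ be the perfect closure of $F$, and put $\eta=(-x)^{1/q}\in F'$. Solving for one coefficient at a time, we find $u_0=\eta+\cdots\in F'[[z]]$ with
\[
\sigma(u_0)=z/u_0-x.
\]
Thus $\sigma(u_0)=-x+z/\eta+\cdots$. The ordinary power $u_0^q$ is obtained from $\sigma(u_0)$ by replacing $z$ with $z^q$, so
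\begin{equation}\label{u0}
u_0^q+x=z^q/\eta+\text{higher order terms}.
\end{equation}
For $\xi\in\cN$ define
\[
\Theta(\xi)=\eta^p\,\xi(u_0,u_0)\in F'((z)).
\]
When $\Theta(\xi)\ne0$, let $\lambda(\xi)$ be the $q^{th}$ power of its lowest nonzero coefficient.

\begin{lem}\label{lem-lead}
Let $\xi\in\cN_i\setminus\cN^0$. Then we have the following.
\begin{enumerate}[(a)]
\item $\Theta(\xi)$ is nonzero, and its order in $z$ lies in $[-i,\,i+q(p-1)]$.
\item $\lambda(\xi)=\sum_{l=1}^qc_l^q(-x)^l$, where each $c_l$ is a linear combination of the coordinates of $\xi$ whose coefficients are polynomials in $\mathbb F_p[x]$ of degree at most $p-1$. In particular $\lambda(\xi)\in F$.
\item $\tau\xi\notin\cN^0$ and $\lambda(\tau\xi)=\pm\lambda(\xi)^q$.
\end{enumerate}
\end{lem}

\begin{proof}
Substituting $X^q=(X^q+x)-x$, we may write
\[
\xi(X,X)=\sum_{0\le a<q/p}\ \sum_{0\le b<p}f_{ab}(z)\,X^{pa}(X^q+x)^b.
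\]
The $f_{ab}\in F[z,z^{-1}]$ are not all zero, their exponents lie in $[-i,i]$, and their coefficients have the form described in (b). By \eqref{u0},
\[
\eta^pu_0^{pa}(u_0^q+x)^b=\eta^{p(a+1)-b}z^{qb}+\text{higher order terms}.
\]
The exponents $l=p(a+1)-b$ take each of the values $1,\ldots,q$ exactly once.

Let $o$ be the minimum of $\ord_zf_{ab}+qb$. Then $\Theta(\xi)$ has no terms below $z^o$, and its coefficient of $z^o$ is $\sum_{l=1}^qc_l\eta^l$, where $c_l$ is the coefficient of $z^{o-qb}$ in $f_{ab}$. The $c_l$ are not all zero. By Lemma \ref{lem-tower}(c), $\eta$ has degree $q$ over $F$, so the sum is nonzero. This proves (a) and (b).

Since $\sigma(u_0)=z/u_0-x$ and $2h=p(q-1)$, we have
\[
\Theta(\tau\xi)=\eta^p(-u_0^2/z)^h\,\sigma\bigl(\xi(u_0,u_0)\bigr)=(-z)^{-h}(u_0/\eta)^{2h}\,\sigma\bigl(\Theta(\xi)\bigr).
\]
As $u_0/\eta$ has constant term $1$, part (c) follows.
\end{proof}

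\begin{prop}\label{prop-main}
Assume \eqref{cond}, and put $\varepsilon=(pqm+2h)q^{-j}$. For every divisor $D$ of $F$ we have
\[
(2j+1)\,q\,\ell(D)\le(2j+1+pq)\bigl(\ell(qD-S)+\varepsilon N\bigr)+4hdpN.
\]
\end{prop}

\begin{proof}
Consider the $\Fb$-vector space
\[
\cE=\{\xi\in\cN_j\mid\ev\xi\in\LL(D)^s\}.
\]
Since $\ev$ is injective on $\cN_j$, Lemmas \ref{lem-siegel} and \ref{lem-ev}(c) together with \eqref{dims} give
\[
\dim\cE\ge(2j+1)d\,\ell(D)-4hdpN,\qquad\dim(\cE\cap\cN^0)\le(2j+1)(d-q)\,\ell(D).
\]
The map $\Theta$ is linear, and its kernel is $\cN^0$ by Lemma \ref{lem-lead}(a). Hence
\begin{equation}\label{lower}
\dim\Theta(\cE)\ge(2j+1)\,q\,\ell(D)-4hdpN.
\end{equation}

Next we bound the poles of $\lambda(\xi)$, at first crudely. Let $\Delta$ be a nonzero $m\times m$ minor of the matrix of $\ev$ on $\cN_J$. By Lemma \ref{lem-ev}(b) we have $\Delta\in\LL(mpB)$. So the divisor
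\[
Z=q\bigl(\operatorname{div}\Delta+mpB\bigr)
\]
is effective, of degree $pqmN$. Suppose that $\xi'\in\cN_J\setminus\cN^0$ and $\ev\xi'\in\LL(D')^s$ for some divisor $D'$. By Cramer's rule the coordinates of $\xi'$ lie in $\LL(D'+\operatorname{div}\Delta+(m-1)pB)$. Lemma \ref{lem-lead}(b) then gives
\begin{equation}\label{crude}
\lambda(\xi')\in\LL(qD'+Z).
\end{equation}

Now let $\xi\in\cE\setminus\cN^0$, and take $\xi'=\tau^j\xi$. Then $\xi'\in\cN_{j+hj}=\cN_J$, and $\ev\xi'=\sigma^j(\ev\xi)\in\LL(q^jD)^s$. By Lemma \ref{lem-lead}(c) and \eqref{crude} we have $\lambda(\xi)^{q^j}\in\LL(q^{j+1}D+Z)$. Therefore
\[
\lambda(\xi)\in\LL\bigl(qD+\lfloor Z/q^j\rfloor\bigr),
\]
where the floor is taken coefficientwise.

At a good place $P$ we can say more. Some maximal minor is a unit at $P$, so the coordinates of $\xi$ have order at least $-D_P$. Since $x$ vanishes at $P$, Lemma \ref{lem-lead}(b) gives $\ord_P\lambda(\xi)\ge-qD_P+1$. Let $Z'$ be the sum of $\lfloor Z/q^j\rfloor$ and the bad places. We have shown that
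\[
\lambda(\xi)\in\LL(qD-S+Z')\qquad\text{for all }\xi\in\cE\setminus\cN^0.
\]
The divisor $Z'$ is effective, and $\deg Z'\le\varepsilon N$ by Lemma \ref{lem-zero}. So this Riemann-Roch space has dimension at most $\ell(qD-S)+\varepsilon N$.

Finally, filter $\Theta(\cE)$ by the order in $z$. By Lemma \ref{lem-lead}(a) there are at most $2j+1+pq$ nonzero graded pieces. Each piece is a space of lowest coefficients, and the $q^{th}$ power map sends it injectively into $\LL(qD-S+Z')$. This map preserves dimensions because $\Fb$ is perfect. Thus
\[
\dim\Theta(\cE)\le(2j+1+pq)\bigl(\ell(qD-S)+\varepsilon N\bigr).
\]
Comparing with \eqref{lower} gives the result.
\end{proof}

\begin{thm}\label{thm-main}
There is a constant $\kappa_0$, depending only on $q$, with the following property. For every $\nu\ge2$, every divisor $D$ of $F_\nu\Fb$ with $\deg D\le q^\nu+q^{\nu-1}$ satisfies
\[
\ell(D)\le\kappa_0\,q^\nu/\nu.
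\]
\end{thm}

\begin{proof}
Notice that $q^\nu+q^{\nu-1}=N/(q-1)$. Let $M$ be the largest value of $\ell(D)$ with $\deg D\le N/(q-1)$, and choose $D$ attaining it. Then
\[
\deg(qD-S)\le\frac{qN}{q-1}-N=\frac N{q-1},
\]
so $\ell(qD-S)\le M$.

The quantity $2J+2h\mu$ is an affine function of $j$ whose coefficients depend only on $q$. Hence for large $\nu$ we can satisfy \eqref{cond} with $j\ge c_0\nu$, where $c_0>0$ depends only on $q$. Since $j\ge pq$, we have $2j+1+pq\le\frac32(2j+1)$. Proposition \ref{prop-main} now gives
\[
\Bigl(q-\frac32\Bigr)M\le\frac32\,\varepsilon N+\frac{4hdpN}{2j+1}.
\]
Here $q-\frac32\ge\frac12$ and $\varepsilon=O(jq^{-j})$, so $M=O(N/\nu)$. The finitely many remaining values of $\nu$ are covered by enlarging $\kappa_0$.
\end{proof}

\begin{cor}\label{cor-M}
There is a constant $\kappa$, depending only on $q$, such that every function field $F$ of genus $g\ge2$ in either tower satisfies $\M(F)\le\kappa\,g/\log g$.
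\end{cor}

\begin{proof}
For $F_\nu$ we have $g-1\le q^\nu+q^{\nu-1}$, so Theorem \ref{thm-main} applies directly. For $T_\nu$, a divisor $D$ of degree at most $g-1<q^\nu$ pulls back to a divisor of $F_{\nu+1}\Fb$ of degree at most $(q+1)q^\nu$. The Riemann-Roch space of the pullback contains $\LL(D)$, so we may apply Theorem \ref{thm-main} at level $\nu+1$. In both towers $g/q^\nu$ tends to a positive limit, and the result follows.
\end{proof}

\begin{remark}
The existence theorem of Brill-Noether theory \cite{KL} gives $\M(F)\ge\lfloor\sqrt g\rfloor$ for every curve. We do not know where the true order lies between $\sqrt g$ and $g/\log g$. We have made no attempt to optimize $\kappa$, and the estimate is only useful for large $\nu$.
\end{remark}

\section{Some consequences and examples}

From now on $F$ is a function field of genus $g$ in one of the two towers, with canonical divisor $K$, and $M=\M(F)$. One of $D$ and $K-D$ has degree at most $g-1$, and dimensions do not change under constant field extensions. Hence every divisor $D$ satisfies
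\begin{equation}\label{dich}
\ell(D)\le M\qquad\text{or}\qquad\ell(K-D)\le M.
\end{equation}

\subsection{Gonality sequences and Weierstrass semigroups}

\begin{cor}\label{cor-gon}
For $r>M$ the gonality sequence of $F$, over $\Fq$ or over $\Fb$, satisfies
\[
g+r-1-M\le\gamma_r\le g+r-1.
\]
Moreover, the Weierstrass semigroup at any place of $F\Fb$ has at most $M$ elements smaller than $g$.
\end{cor}

\begin{proof}
If $\ell(D)\ge r>M$, then $\ell(K-D)\le M$ by \eqref{dich}. The Riemann-Roch theorem gives $\deg D\ge g+r-1-M$. The upper bound comes from $D=(g+r-1)Q$, with $Q$ a rational place. The last claim says that $\ell((g-1)Q)\le M$ for every place $Q$.
\end{proof}

Some restriction on $r$ is needed. For instance $w_1$ has degree $q^{\nu-1}$ in $T_\nu$, so $\gamma_2\le(1/q+o(1))g$.

\subsection{Inductive semigroups}

Let $\Gamma_\nu$ be the Weierstrass semigroup of $T_\nu$ at the pole of $w_1$. By \cite{PST} we have $\Gamma_1=\mathbb N$ and
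\[
\Gamma_\nu=q\Gamma_{\nu-1}\cup\{a\in\mathbb N\mid a\ge c_\nu\},\qquad c_\nu=q^\nu-q^{\lceil\nu/2\rceil}.
\]
If $r/g\to\theta>0$, then $\gamma_r/g\to1+\theta$ by Corollary \ref{cor-gon}. The Feng-Rao numbers are much smaller when $\theta$ is small.

\begin{prop}\label{prop-FR}
If $r/g\to\theta$ with $0<\theta<1$, then
\[
\limsup_{\nu\to\infty}\mathrm E(\Gamma_\nu,r)/g\le\theta+2\sqrt\theta.
\]
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_\nu$. Recall from \cite{FM} that, for large $a$, the number $a+1-2g+\mathrm E(\Gamma,r)$ is the least cardinality of $\Gamma\cap(a+U-\Gamma)$ over the $r$-element sets $U\subset\mathbb N$. For fixed $U$ and large $a$ this cardinality is $a+1-2g+\#((\Gamma-U)\setminus\Gamma)$. Hence
\[
\mathrm E(\Gamma,r)\le\#((\Gamma-U)\setminus\Gamma)
\]
for every finite $U\subset\mathbb N$ with at least $r$ elements.

Fix $i\ge 1$, and for $\nu>i$ put $e=q^{\nu-i}$. Unwinding the recursion shows that each element of $\Gamma$ is a multiple of $e$ or is at least $c'=q^\nu-q^{\nu-\lfloor i/2\rfloor}$. Take
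\[
U=\{\alpha+e\beta\mid0\le\alpha<\alpha_0,\ 0\le\beta<\beta_0\},\qquad\alpha_0=\bigl\lceil e\sqrt{r/q^\nu}\,\bigr\rceil,\quad\beta_0=\bigl\lceil q^i\sqrt{r/q^\nu}\,\bigr\rceil.
\]
For large $\nu$ we have $\alpha_0\le e$, so $\#U=\alpha_0\beta_0\ge r$.

An element of $(\Gamma-U)\setminus\Gamma$ is smaller than $q^\nu$. Either it is at least $c'-e\beta_0$, or it has the form $el-\alpha$ with $0\le\alpha<\alpha_0$ and $-\beta_0<l\le q^i$. Thus
\[
\mathrm E(\Gamma,r)\le q^{\nu-\lfloor i/2\rfloor}+e\beta_0+\alpha_0(\beta_0+q^i).
\]
Divide by $g\sim q^\nu$, let $\nu\to\infty$, and then let $i\to\infty$.
\end{proof}

\section{Application to AG codes}

For a code $C$ of length $n$ and $I\subseteq\{1,\ldots,n\}$, let $C|_I$ be the projection of $C$ onto the coordinates in $I$. A code of dimension $k$ is MDS precisely when $\dim C|_I=\min\{k,\#I\}$ for all $I$.

\begin{thm}\label{thm-weights}
Let $C$ be an AG code of length $n$ and dimension $k$ on a function field $F$ of genus $g\ge 2$ in either Garcia-Stichtenoth tower, and let $M=\M(F)\le\kappa\,g/\log g$. Then we have the following.
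\begin{enumerate}[(a)]
\item $\dim C|_I\ge\min\{k,\#I\}-M$ for every $I$.
\item $n-k+r-M\le\mathrm d_r(C)\le n-k+r$ whenever $M<r\le k$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C$ be defined by $G$, and put $P_I=\sum_{i\in I}P_i$. Then
\[
\dim C|_I=\ell(G)-\ell(G-P_I).
\]
If $\ell(G-P_I)\le M$, this is at least $k-M$. Otherwise $\ell(K-G+P_I)\le M$ by \eqref{dich}, and the Riemann-Roch theorem gives
\[
\ell(G-P_I)\le\deg G-\#I+1-g+M\le\ell(G)-\#I+M.
\]
This proves (a).

For (b), take an $r$-dimensional subcode with support of size $\mathrm d_r(C)$, and let $I$ be the complement of its support. Then $\dim C|_I\le k-r<k-M$. By (a) we must have $\#I-M\le k-r$, which is the lower bound. The upper bound is the Singleton bound.
\end{proof}

\begin{cor}\label{cor-TV}
Consider a sequence of AG codes on either tower, with $g\to\infty$, $\liminf n/g>0$ and $k/n\to R$. If $r\le k$ and $r/n\to\rho>0$, then
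\[
\mathrm d_r(C)/n\longrightarrow1-R+\rho.
\]
The same holds for $\rho=0$, provided that $r>\kappa\,g/\log g$.
\end{cor}

Thus the codes that attain the Tsfasman-Vl\u adu\c t-Zink bound for $r=1$ also attain the Singleton bound asymptotically, as soon as $r$ is a positive fraction of the length. Our proof uses the equations of the towers, and it leaves \eqref{TV} open for an arbitrary optimal tower.

\begin{ex}
Consider the one-point codes $C_a$ on $T_\nu$ with $2g\le a<n$, and let $r\le k$ and $r/g\to\theta$, with $0<\theta<1$. Table \ref{table} shows the limit of $(n-k+r-b)/g$ for several lower bounds $b$ on $\mathrm d_r(C_a)$. The row for \eqref{FR} comes from Proposition \ref{prop-FR}. It shows that even the exact Feng-Rao numbers would leave a gap proportional to $g$ when $\theta<1/4$.

\begin{table}[ht]
\begin{tabular}{|l|c|ccc|}
\hline
Bound & Gap & $\theta=0.01$ & $\theta=0.04$ & $\theta=0.16$\\
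\hline\hline
Goppa & $1$ & $1$ & $1$ & $1$\\
\hline
$n-k+2r-c$, from \cite{ramp} & $1-\theta$ & $0.99$ & $0.96$ & $0.84$\\
\hline
Feng-Rao number \eqref{FR} & $\ge1-2\sqrt\theta$ & $\ge0.8$ & $\ge0.6$ & $\ge0.2$\\
\hline
Theorem \ref{thm-weights} & $0$ & $0$ & $0$ & $0$\\
\hline
\end{tabular}
\caption{Asymptotic distance to the Singleton bound, in units of $g$.}\label{table}
\end{table}
\end{ex}

\begin{ex}
Let $C_2\subset C_1$ be AG codes on $F$ of dimensions $k_2<k_1$. In the associated ramp secret sharing scheme, the shares indexed by $I$ reveal $\dim C_1|_I-\dim C_2|_I$ symbols of the secret. By Theorem \ref{thm-weights}(a) this number is within $M$ of
\[
\min\{k_1,\#I\}-\min\{k_2,\#I\},
\]
which is its value for a pair of MDS codes. Hence, when $\liminf n/g>0$, these explicit schemes attain the asymptotic Singleton bound for partial information leakage of \cite[Section 2]{ramp}. There that bound was attained in full only by a nonconstructive argument, which gave no information on full privacy and full reconstruction. Here those two thresholds are controlled at the same time, by the Goppa bound.
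\end{ex}

In conclusion, for the Garcia-Stichtenoth codes the loss of $g$ in the Goppa bound is confined to the first $O(g/\log g)$ weights. The rest of the hierarchy agrees with that of an MDS code up to an error of the same order.

\end{document}
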